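\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\pagestyle{plain}

\title{An elementary proof of Mabuchi's theorem\\
on Chow-stability and Hilbert-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Mabuchi's theorem that asymptotic
Chow-stability is equivalent to asymptotic Hilbert-stability.
Stability is measured by a single number, which is submultiplicative
for Hilbert points and converges to its value at the Chow point.
\end{abstract}
\maketitle

\section{Introduction}

Geometric invariant theory \cite{GIT} can be applied to a projective
variety through its Chow point or through its Hilbert points.
Mabuchi \cite{Ma} proved that the two resulting notions of asymptotic
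stability agree. The aim of this note is to derive his theorem from
elementary properties of determinants.

We work in the setting of \cite{Ma}. Thus $M$ is an irreducible complex
projective variety of dimension $n>0$, possibly singular, and $L$ is a
very ample line bundle with $H^i(M,L^j)=0$ for all $i,j>0$.
Write $V_j:=H^0(M,L^j)$ and $G_j:=\SL(V_j)$, and let
$\iota_j:M\hookrightarrow\PP^*(V_j)$ be the embedding in the space of
hyperplanes of $V_j$. The letter $\ell$ always stands for an integer
$\geq n+1$. Under these hypotheses, by \cite{Mu1}, Theorem 3,
$$
S^k(V_\ell)\longrightarrow V_{\ell k}\quad
\text{is surjective for all $k\geq 1$.}
\leqno{(1.1)}
$$
A nonzero vector in a representation of a special linear group is
{\it stable\/} if its orbit is closed and its isotropy group is finite.

Let $d_\ell$ be the degree of $\iota_\ell(M)$, and let
$W_\ell:=S^{d_\ell}(V_\ell)^{\otimes n+1}$. The {\it Chow form\/}
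$M_\ell\in W_\ell^*$ is the irreducible polynomial in
$u_0,\dots,u_n\in V_\ell$, of degree $d_\ell$ in each $u_\nu$, which
vanishes exactly when these sections have a common zero on $M$
(cf.~\cite{GKZ}, Chapter 3).

\medskip\noindent
{\em Definition $1.2$}. The pair $(M,L^\ell)$ is {\it Chow-stable\/}
when $M_\ell$ is stable under $G_\ell$. If this holds for every large
$\ell$, we say that $(M,L)$ is {\it asymptotically Chow-stable}.

\medskip
Let $I_{\ell,k}$ be the kernel in (1.1), and $\gamma$ its dimension.
The {\it Hilbert point\/} $f_{\ell,k}$ is a generator of the line
$\wedge^\gamma I_{\ell,k}$ in $F_{\ell,k}:=\wedge^\gamma S^k(V_\ell)$.

\medskip\noindent
{\em Definition $1.3$}. The pair $(M,L^\ell)$ is {\it Hilbert-stable\/}
when $f_{\ell,k}$ is stable under $G_\ell$ for every large $k$. If this
holds for every large $\ell$, we say that $(M,L)$ is
{\it asymptotically Hilbert-stable}.

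\medskip
Let $H$ be the maximal connected linear algebraic subgroup of
$\operatorname{Aut}(M)$, and $\hat H$ the identity component of the
stabilizer of $[L]\in\operatorname{Pic}(M)$ in $H$. Given $\ell$ and
integers $k_0,k_1,\ldots\geq n+1$, set $\ell_0:=\ell$ and
$\ell_{i+1}:=\ell_ik_i$.

\medskip\noindent
{\bf Main Theorem} (Mabuchi \cite{Ma}).
{\em {\rm (a)}\, Suppose that $\hat H=\{1\}$ and that each of the orbits
$G_{\ell_i}\cdot f_{\ell_i,k_i}\subset F_{\ell_i,k_i}$, $i\geq 0$, is
closed. Then the orbit $G_\ell\cdot M_\ell\subset W_\ell^*$ is closed.
\newline
{\rm (b)}\, Asymptotic Chow-stability and asymptotic Hilbert-stability
of $(M,L)$ are equivalent.}

\medskip
That Chow-stability implies Hilbert-stability is due to Fogarty
\cite{Fo}. For the converse, Mabuchi attaches a test configuration to a
one-parameter subgroup and shows that its normalized Hilbert weights
increase along the sequence $\ell_i$. He then identifies their limit by
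means of Mumford's formula for the Chow weight (\cite{Mu2},
Proposition 2.11). The simplest earlier proof known to us is Odaka's
(\cite{Od}, Section 2), which treats part (b), stated there for
polarized schemes in any characteristic. It reduces the monotonicity to
one identity between weights. Its starting point, however, is the
criterion of Ross and Thomas (\cite{RT}, Theorem 3.9), which rests on
the correspondence between one-parameter subgroups and test
configurations, on equivariant Riemann--Roch, and on Mumford's formula.

We keep Mabuchi's idea of iterating along the sequence $\ell_i$, but we
use none of these tools, nor Fogarty's theorem. To each of the vectors
above we attach a number $\theta\geq 0$, which is at most $1$ if the
orbit is closed, and less than $1$ exactly if the vector is stable.
Then we show that
$$
\theta(f_{\ell,kk'})\leq\theta(f_{\ell,k})\,\theta(f_{\ell k,k'}),
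\qquad
\lim_{k\to\infty}\theta(f_{\ell,k})=\theta(M_\ell).
$$
These two formulas give (a) and both implications in (b). The first,
which is the counterpart of the monotonicity in \cite{Ma} and
\cite{Od}, takes one line. The second comes from a single observation:
certain determinants of sections are divisible by a high power of the
Chow form. Beyond the facts recalled above, we need only the
Hilbert--Mumford criterion and textbook results such as Noether
normalization and Nakayama's lemma.

Section 2 introduces $\theta$. In Section 3 we prove Main Theorem,
granting the limit formula (3.3). That formula is obtained in Section 4,
and the divisibility behind it, Lemma 4.1, in Section 5.

\section{Lattices and the number $\theta$}

Let $V$ be a complex vector space of dimension $m\geq 2$, with a fixed
basis. By a {\it form\/} on $V$ we mean a nonzero homogeneous complex
polynomial $P(u_1,\dots,u_r)$ in several vectors of $V$. The group
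$\SL(V)$ acts on forms by substitution.

\medskip\noindent
{\em Definition $2.1$}. A {\it lattice\/} is a $\C[[t]]$-submodule
$\Lambda\subset V[[t]]$ which has finite codimension $q(\Lambda)$ over
$\C$ and is not contained in $tV[[t]]$. For a form $P$, we put
$$
\ord_\Lambda P:=\min\{\,\ord_tP(u_1,\dots,u_r)\,;\,
u_1,\dots,u_r\in\Lambda\,\}.
$$

\medskip
The number $q=q(\Lambda)$ is the order in $t$ of the determinant of any
basis of $\Lambda$. So we can write $\Lambda=gV[[t]]$, where $g$ is a
matrix over $\C[[t]]$ with $g(0)\neq 0$ and $\det g=t^q$. In particular
$t^qV[[t]]\subset\Lambda$, and $\ord_\Lambda P$ is the lowest exponent
of $t$ occurring in $P\circ g$. Hence, for forms $P$ and $Q$ in the same
variables,
$$
\ord_\Lambda(PQ)=\ord_\Lambda P+\ord_\Lambda Q,\qquad
\ord_\Lambda Q\leq q(\Lambda)\deg Q.
\leqno{(2.2)}
$$

\medskip\noindent
{\em Definition $2.3$}. For a form $P$ of positive degree, $\theta(P)$
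is the least number $\theta\geq 0$ such that
$$
\frac{\ord_\Lambda P}{\deg P}\;\leq\;\theta\,\frac{q(\Lambda)}{m}
\qquad\text{for all lattices $\Lambda$.}
$$
It exists, and is at most $m$, by (2.2).

\medskip
The next lemma is a uniform version of the Hilbert--Mumford criterion.
Criteria of this kind over valued fields are well known; see for
instance Zhang \cite{Zh}, and Dervan and Reboulet \cite{DR} for Paul's
stable pairs.

\medskip\noindent
{\bf Lemma 2.4.} {\em Let $P$ be a form of degree $p>0$. If its orbit is
closed, then $\theta(P)\leq 1$. Moreover, $P$ is stable if and only if
$\theta(P)<1$.}

\medskip\noindent
{\em Proof}: For $\Lambda=gV[[t]]$ as above, the matrix $h:=t^{-q/m}g$
over $\C((t^{1/m}))$ has determinant $1$. It therefore satisfies every
polynomial identity valid on $\SL(V)$. The least order of an entry of
$h$ is $-q/m$, and the least order of a coefficient of $P\circ h$ is
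$-\sigma$, where
$$
\sigma:=pq/m-\ord_\Lambda P.
$$

If the orbit of $P$ is closed, some polynomial function $\Phi$ vanishes
at $0$ and equals $1$ on the orbit. Then $\Phi(P\circ h)=1$, so the
coefficients of $P\circ h$ cannot all have positive order. Thus
$\sigma\geq 0$, and $\theta(P)\leq 1$.

If $P$ is stable, the orbit map $y\mapsto P\circ y$ on $\SL(V)$ is
finite, being a quotient by a finite group followed by a closed
embedding. So each entry of $y$ satisfies a monic equation whose
coefficients are polynomials in the coefficients of $P\circ y$.
Let $D\geq 1$ bound the degrees of these polynomials. At $y=h$ their
values have order $\geq -D\sigma$. As $\sigma\geq 0$, the same bound
holds for the roots of the equations. Hence $q/m\leq D\sigma$, which
gives $\theta(P)\leq 1-1/(pD)$.

If $P$ is not stable, the Hilbert--Mumford criterion (\cite{GIT},
Theorem 2.1) provides a nontrivial one-parameter subgroup $\lambda$ of
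$\SL(V)$ such that $P\circ\lambda(t)$ has a limit as $t\to 0$. Let
$-a<0$ be its least weight on $V$. The lattice
$\Lambda=t^a\lambda(t)V[[t]]$ has $q(\Lambda)=am$ and
$\ord_\Lambda P\geq ap$, so that $\theta(P)\geq 1$. \qed

\section{Proof of Main Theorem}

Fix $\ell$, and put $m_k:=\dim V_{\ell k}$. The Chow form is a form on
$V_\ell$, and the Hilbert point can be viewed as one too. Indeed, the
$G_\ell$-isomorphism $F_{\ell,k}\cong(\wedge^{m_k}S^k(V_\ell))^*$ takes
$f_{\ell,k}$, up to a scalar, to the $m_k$-th exterior power of the map
(1.1). Since $\wedge^{m_k}S^k(V_\ell)$ is a quotient of
$V_\ell^{\otimes km_k}$, we may write
$$
f_{\ell,k}=\det\,(u_{1,1}\cdots u_{1,k},\;\dots,\;
u_{m_k,1}\cdots u_{m_k,k}),\qquad u_{i,j}\in V_\ell,
$$
a form of degree $km_k$, the determinant being taken in $V_{\ell k}$.
This identification is an equivariant linear injection, so it affects
neither closedness of orbits nor isotropy groups.

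For a lattice $\Lambda\subset V_\ell[[t]]$, let
$\Lambda_k\subset V_{\ell k}[[t]]$ be the submodule generated by the
products of $k$ elements of $\Lambda$. It contains
$t^{kq(\Lambda)}V_{\ell k}[[t]]$ by (1.1). It is not contained in
$tV_{\ell k}[[t]]$, because a power of a nonzero section is nonzero.
So $\Lambda_k$ is a lattice, and since it has a basis consisting of such
products,
$$
\ord_\Lambda f_{\ell,k}=q(\Lambda_k).
\leqno{(3.1)}
$$
Clearly $(\Lambda_k)_{k'}=\Lambda_{kk'}$. Applying Definition 2.3 first
to $\Lambda_k$ and then to $\Lambda$, we get
$$
\frac{q(\Lambda_{kk'})}{kk'm_{kk'}}
\;\leq\;\theta(f_{\ell k,k'})\,\frac{q(\Lambda_k)}{km_k}
\;\leq\;\theta(f_{\ell k,k'})\,\theta(f_{\ell,k})\,
\frac{q(\Lambda)}{m_1}.
$$
In other words,
$$
\theta(f_{\ell,kk'})\;\leq\;\theta(f_{\ell,k})\,\theta(f_{\ell k,k'}).
\leqno{(3.2)}
$$
The other ingredient, proved in Section 4, is
$$
\lim_{k\to\infty}\theta(f_{\ell,k})\;=\;\theta(M_\ell).
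\leqno{(3.3)}
$$

\medskip\noindent
{\bf Proposition 3.4.} {\em If all the $f_{\ell_i,k_i}$ have closed
orbits and at least one of them is stable, then $M_\ell$ is stable.}

\medskip\noindent
{\em Proof}: By Lemma 2.4, all the numbers $\theta(f_{\ell_i,k_i})$ lie
in $[0,1]$, and one of them is less than $1$. Hence (3.3) and (3.2) give
$$
\theta(M_\ell)\;=\;\lim_{i\to\infty}\theta(f_{\ell,\,k_0\cdots k_i})
\;\leq\;\prod_{i\geq 0}\theta(f_{\ell_i,k_i})\;<\;1,
$$
and Lemma 2.4 applies once more. \qed

\medskip\noindent
{\em Proof of {\rm (b)} of Main Theorem}: If $M_\ell$ is stable, then so
is $f_{\ell,k}$ for all large $k$, by (3.3) and Lemma 2.4. Conversely,
suppose that $(M,L^\ell)$ is Hilbert-stable for all $\ell\geq\ell^*$.
Starting from any such $\ell$, choose $k_0,k_1,\ldots\geq n+1$ in turn
so that each $f_{\ell_i,k_i}$ is stable. Then $M_\ell$ is stable by
Proposition 3.4. \qed

\medskip\noindent
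{\em Proof of {\rm (a)} of Main Theorem}: By Proposition 3.4, it is
enough to check that $f_{j,k}$ has finite isotropy group for all large
$j$ and all $k\geq 2$. For large $j$, the map $S^j(V_1)\to V_j$ is onto,
and its kernel cuts out $\iota_1(M)$. So $\iota_j(M)$ is the
intersection of a Veronese variety with the linear subspace
$\PP^*(V_j)$. It is therefore cut out by quadrics, and hence is the zero
set of $I_{j,k}$ for every $k\geq 2$.

It follows that the identity component $\Gamma$ of the isotropy group
acts on $M$, through $H$, and fixes $[L^j]$. The orbit $\Gamma\cdot[L]$
is connected and lies in the finite set of $j$-th roots of $[L^j]$.
Thus $\Gamma$ acts through $\hat H=\{1\}$. Since $\iota_j(M)$ is
irreducible and spans $\PP^*(V_j)$, only scalar matrices fix it
pointwise. There are finitely many of these in $G_j$, so $\Gamma$ is
trivial. \qed

\section{Proof of (3.3)}

Write $R:=M_\ell$. For $u=(u_0,\dots,u_n)$ and a multi-index $\alpha$,
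let $u^\alpha$ denote the corresponding monomial in $u_0,\dots,u_n$.
We shall deduce both bounds in (3.3) from the following lemma.

\medskip\noindent
{\bf Lemma 4.1.} {\em Let $k>c\geq 1$. For $1\leq i\leq m_k$, let
$b_i\in V_{\ell c}$, and let $\alpha_i$ be a multi-index with
$|\alpha_i|=k-c$. Then the polynomial
$$
\Delta(u):=\det\,(b_1u^{\alpha_1},\dots,b_{m_k}u^{\alpha_{m_k}}),
\qquad u_0,\dots,u_n\in V_\ell,
$$
is divisible by $R^N$, where $N:=\binom{k-c+n}{n+1}$.}

\medskip
The factor $R^N$ accounts for almost the whole degree of $\Delta$.
Indeed, $\deg R=(n+1)d_\ell$ and $m_k\sim d_\ell k^n/n!$, so that for
fixed $c$,
$$
\eta_{k,c}:=\frac{N\deg R}{km_k}\;\longrightarrow\;1
\qquad\text{as $k\to\infty$.}
\leqno{(4.2)}
$$

\medskip\noindent
{\em Step $1$: A basis of $\Lambda_k$}. Let $\Lambda\subset V_\ell[[t]]$
be a lattice. The graded algebra
$A:=\C\oplus\bigoplus_{k\geq 1}\Lambda_k/t\Lambda_k$ is generated in
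degree one. It has $\dim A_k=m_k$, and hence Krull dimension $n+1$.
By Noether normalization, there are $u_0,\dots,u_n\in\Lambda$ such that
$A$ is a finite module over the subalgebra generated by their classes.
Let $c\geq 1$ bound the degrees of a finite set of homogeneous module
generators. For $k>c$, the space $A_k$ is the sum of the $A_cu^\alpha$
with $|\alpha|=k-c$. So by Nakayama's lemma, $\Lambda_k$ has a basis
$$
b_1u^{\alpha_1},\dots,b_{m_k}u^{\alpha_{m_k}},\qquad
b_i\in\Lambda_c,\quad|\alpha_i|=k-c.
\leqno{(4.3)}
$$

\medskip\noindent
{\em Step $2$: The lower bound}. The $b_i$ in (4.3) are
$\C[[t]]$-linear combinations of elements of $V_{\ell c}$. By
multilinearity and Lemma 4.1, the determinant of this basis is divisible
by $R(u)^N$ in $\C[[t]]$. Hence $q(\Lambda_k)\geq N\ord_\Lambda R$, and
in view of (3.1),
$$
\eta_{k,c}\,\frac{\ord_\Lambda R}{\deg R}
\;\leq\;\frac{q(\Lambda_k)}{km_k}
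\;\leq\;\theta(f_{\ell,k})\,\frac{q(\Lambda)}{m_1}.
$$
Let $k\to\infty$, keeping $\Lambda$ and $c$ fixed. As $\Lambda$ was
arbitrary, (4.2) shows that
$\theta(R)\leq\liminf_k\theta(f_{\ell,k})$.

\medskip\noindent
{\em Step $3$: The upper bound}. Apply Step 1 to the lattice
$V_\ell[[t]]$, and set $t=0$. This yields one integer $c$ and, for each
$k>c$, a nonzero polynomial $\Delta=R^NQ$ as in Lemma 4.1, with
$\deg Q=(k-c)m_k-N\deg R$.

Now let $\Lambda$ be any lattice, and put $q:=q(\Lambda)$. Since
$t^{cq}b_i\in\Lambda_c$, the elements $t^{cq}b_iu^{\alpha_i}$ belong to
$\Lambda_k$ for all $u_0,\dots,u_n\in\Lambda$. Their determinant is
$t^{cqm_k}\Delta(u)$. Therefore, by (2.2),
$$
q(\Lambda_k)\;\leq\;cqm_k+\ord_\Lambda\Delta
\;\leq\;N\ord_\Lambda R+q\,(km_k-N\deg R).
$$
Here $c$ does not depend on $\Lambda$. Dividing by $km_k$, we obtain
$$
\theta(f_{\ell,k})\;\leq\;\eta_{k,c}\,\theta(R)+(1-\eta_{k,c})\,m_1.
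$$
By (4.2), $\limsup_k\theta(f_{\ell,k})\leq\theta(R)$, and (3.3)
follows. \qed

\medskip\noindent
{\em Remark $4.4$}. The fact that Hilbert weights approximate Chow
weights is classical. For one subgroup at a time it is Mumford's
formula, and the interpretation of weights as codimensions also goes
back to \cite{Mu2}, Section 2. Uniform statements are due to Kapranov,
Sturmfels and Zelevinsky \cite{KSZ}, and an explicit estimate of the
type in Step 3 to Evertse and Ferretti (\cite{EF}, Section 4).

\section{Proof of Lemma 4.1}

We expand the determinant in Taylor series, as in the method of
Bombieri and Pila \cite{BP}. For $k-c=1$, the lemma is the familiar fact
that a resultant divides the maximal minors of a Sylvester matrix
(cf.~\cite{GKZ}).

Put $j:=k-c$, and let $x$ be a smooth point of $M$. Choose
$s_0,\dots,s_n\in V_\ell$ such that $s_0(x)\neq 0$ and the functions
$z_\nu:=s_\nu/s_0$, $1\leq\nu\leq n$, are local coordinates centered at
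$x$. Trivialize $L^\ell$ near $x$ by $s_0$. For $|\beta|<j$, let
$\tau_\beta$ be the linear form on $V_{\ell k}$ which takes a section to
the coefficient of $z^\beta$ in its Taylor series. These linear forms
are independent, because each such $z^\beta$ represents a monomial of
degree $k$ in $s_0,\dots,s_n$. Complete them to a coordinate system on
$V_{\ell k}$, and compute $\Delta$ in these coordinates. This changes it
only by a nonzero constant factor.

Let $J$ be the ideal generated by $u_0(x),\dots,u_n(x)$ in the ring of
polynomials in $u$. In each term of $\tau_\beta(b_iu^{\alpha_i})$, at
least $j-|\beta|$ of the $j$ factors of $u^{\alpha_i}$ contribute their
value at $x$. Hence the row indexed by $\beta$ has its entries in
$J^{j-|\beta|}$. Since
$$
\sum_{|\beta|<j}(j-|\beta|)
=\#\{\,(\beta,e)\in\mathbb Z_{\geq 0}^{n+1}\,;\,|\beta|+e<j\,\}
=\binom{j+n}{n+1}=N,
$$
we have $\Delta\in J^N$. Thus $\Delta$ vanishes to order at least $N$ at
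every $u$ whose components have a common zero at a smooth point of $M$.

Such $u$ are dense in the hypersurface $\{R=0\}$. Indeed, the pairs
$(x,u)$ with $u_0(x)=\dots=u_n(x)=0$ form a vector bundle over $M$,
which is irreducible and maps onto this hypersurface. If $\Delta\neq 0$,
write $\Delta=R^aQ$ with $Q$ prime to $R$. As $R$ is irreducible, the
order of $\Delta$ at a general point of $\{R=0\}$ is exactly $a$.
Therefore $a\geq N$. \qed

\end{document}
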